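# A short proof that the Liouville measure is covariant under all conformal maps at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield and Wang proved that, almost surely, the Liouville quantum gravity measure obeys the coordinate change rule for all conformal maps simultaneously. We show that this is a deterministic consequence of two facts that do not mention conformal maps. The Gaussian free field is Hölder of every negative order, and the mollified measures converge at a polynomial rate. We prove both facts from the covariance of the field. The deduction uses Taylor's formula and a partition of unity along the level sets of the modulus of the derivative.

## 1. Introduction

### Setting and statement

Let $D\subset\mathbb C$ be a bounded simply connected domain and $h$ a zero-boundary Gaussian free field (GFF) on $D$. Fix $\gamma\in[0,2)$ and put $Q=2/\gamma+\gamma/2$. Only the product $\gamma Q=2+\gamma^2/2$ enters the measures below, so $\gamma=0$ is allowed.

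For a domain $U$, let $U_r=\{z\in U:\operatorname{dist}(z,\partial U)>r\}$. For a measure $\nu$, write $\nu(\eta)=\int\eta\,d\nu$. Measures converge *weakly inside* $U$ if they converge against every $\eta\in C_c(U)$.

Let $h_\delta(z)$ be the average of $h$ on the circle $\partial B(z,\delta)$. The Liouville measure $\mu$ is defined as the almost sure limit, weakly inside $D$, of
$$\sigma_\delta(dz)=\delta^{\gamma^2/2}e^{\gamma h_\delta(z)}\,dz$$
along $\delta=2^{-n}$ [DS, Proposition 1.1].

Fix a radial function $f\in C_c^\infty(\mathbb D)$ with $f\ge0$ and $\int f=1$. Put
$$f_r=r^{-2}f(\cdot/r),\qquad \log b=\iint\log(|x|\vee|y|)\,f(x)f(y)\,dx\,dy .$$
For any distribution $T$ on a domain $U$, define
$$\mu^T_\epsilon(dw)=(b\epsilon)^{\gamma^2/2}\,e^{\gamma\,T*f_\epsilon(w)}\,\mathbf 1_{U_\epsilon}(w)\,dw .$$
The field-measure correspondence of [SW, Remark 1.3 and §3.2] sends $T$ to $\mu^T=\lim_{\epsilon\to0}\mu^T_\epsilon$, when the limit exists. We abbreviate $\mu_r=\mu^h_r$.

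If $\phi:U\to D$ is holomorphic and injective, with inverse $\psi$, the distribution $h\circ\phi$ is defined by $(h\circ\phi,g)=(h,|\psi'|^2\,g\circ\psi)$.

**Theorem 1.** *There is $a=a(\gamma)>0$ such that almost surely the following holds for every domain $U$ and every injective holomorphic map $\phi:U\to D$. Let $\tilde h=h\circ\phi+Q\log|\phi'|$. As $\epsilon\to0$ through the reals, $\mu^{\tilde h}_\epsilon$ converges weakly inside $U$, and its limit satisfies*
$$\mu^{\tilde h}(\phi^{-1}(A))=\mu(A)\qquad\text{for all Borel sets }A\subset\phi(U).$$
*Moreover, $\mu^{\tilde h}_\epsilon(\eta\circ\phi)=\mu(\eta)+O(\epsilon^a)$ for every $\eta\in C_c^\infty(\phi(U))$, with a constant that may depend on $h$, $\phi$ and $\eta$.*

The identity map gives $\mu^h=\mu$. The case $\phi(U)=D$ is the main theorem of Sheffield and Wang [SW, Theorem 1.4].

### Previous work

Duplantier and Sheffield proved the rule for each fixed $\phi$ [DS, Proposition 2.1]. To our knowledge, the only earlier proof for all maps simultaneously is that of [SW]. It has three stages.

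1. Convergence is proved along the sequences $2^{-n/N}$ by a second moment argument, with a separate truncation when $\gamma\ge\sqrt2$.
2. The argument is repeated for upper and lower envelopes to reach all real $\epsilon$. This is done for circle averages and then for mollifiers, and is extended to radii that vary with the point.
3. It is repeated again with a supremum and an infimum over all conformal maps inside the integral. These are controlled by de Branges's theorem, the Borell–TIS inequality and a variance bound for Gaussian suprema.

The last stage is carried out for the map-dependent radii $2^{-n}/|\phi'(w)|$. Devlin [D2] recently proved the analogous theorem for the Liouville metric by a multiscale argument.

### What is new

The contribution is the proof. No conformal map appears in any of its probabilistic estimates. A single estimate on the measures, made once, covers all $\gamma<2$. There are no envelopes, truncations, concentration inequalities or distortion theorems, and the rule for a fixed map is not assumed. We work directly with a constant radius $\epsilon$ in $U$. The error bound and the extension to maps into $D$ come at no extra cost.

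The main step is Step 3 of Section 3. Seen from $D$, mollifying in $U$ at radius $\epsilon$ is close to mollifying at the variable radius $\epsilon/|\psi'(z)|$. We slice the test function into pieces on which this radius is almost constant. The slicing costs a small power of $\epsilon$, which the polynomial rate absorbs.

Several ingredients are known.

- Lemma 3 is the standard negative Hölder regularity of the GFF, proved by a Kolmogorov-type argument.
- The conditioning on a lattice in Lemma 4 comes from [DS] and is also used in [SW]. Using a moment of order close to one in place of a truncation is classical for cascades and branching random walks [KP, B].
- Distorted and undistorted mollifiers are compared in [SW] and [D2]. A polynomial rate is combined with a continuity estimate in [D1].

We use no result of [SW], and we do not treat its separate results on circle averages or boundary length.

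As in the proofs of [SW], Theorem 1 tests convergence on compact subsets. Section 4, which is not needed for Theorem 1, extends the convergence to all bounded continuous test functions when $\phi(U)=D$.

### Facts used about the field

Let $\ell=\operatorname{diam}D$. The field $h$ is a centred Gaussian random distribution whose covariance is the Green function $G$, and
$$0\le G(x,y)\le\log\frac{\ell}{|x-y|}.\tag{1}$$
Let $R(z)\le\ell$ be the conformal radius of $D$ at $z$. The circle averages have a continuous version. For $z,z'\in D_\delta$ with $|z-z'|\ge2\delta$, and for $\rho,\rho'\le\delta$, the mean value property gives [DS, §3.1]
$$\operatorname{Cov}(h_\rho(z),h_{\rho'}(z))=\log\frac{R(z)}{\rho\vee\rho'},\qquad \operatorname{Cov}(h_\rho(z),h_{\rho'}(z'))=G(z,z').\tag{2}$$

## 2. Two estimates for the field

For an open disc $B$, let $2B$ be the concentric disc of twice the radius. For a distribution $T$, put
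$$[T]_B=\sup\{|(T,g)|:\ g\in C_c^\infty(B),\ \|\nabla^3g\|_\infty\le1\}.$$
This quantity increases with $B$. It is measurable, because the supremum can be restricted to a countable dense set.

Both estimates use the following way of passing from one test function to all of them.

**Lemma 2.** *Let $B$ have radius $\delta$, let $q\ge1$, and let $T$ be a random distribution on $2B$. Suppose that $\|(T,g)\|_{L^q(\mathbb P)}\le A\|g\|_\infty$ for every $g\in C_c^\infty(2B)$. Then $\|[T]_B\|_{L^q(\mathbb P)}\le C\delta^3A$, with $C$ an absolute constant.*

*Proof.* By translation and scaling, assume $B=\mathbb D$. Fix $\chi\in C_c^\infty(2\mathbb D)$ equal to $1$ on $\mathbb D$. Expanding $g\in C_c^\infty(\mathbb D)$ in a Fourier series on $[-\pi,\pi]^2$ gives
$$g(x)=\sum_{k\in\mathbb Z^2}\hat g(k)\,\chi(x)e^{ik\cdot x},\qquad |\hat g(k)|\le C(1+|k|)^{-3}\|\nabla^3g\|_\infty .$$
The series converges in $C_c^\infty(2\mathbb D)$. Hence
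$$[T]_{\mathbb D}\le C\sum_{k\in\mathbb Z^2}(1+|k|)^{-3}\,|(T,\chi e^{ik\cdot x})| .$$
The weights are summable, so Minkowski's inequality finishes the proof. ∎

**Lemma 3 (regularity).** *For each $s\in(0,1]$, there is almost surely a finite $H$ such that $[h]_{B(z,r)}\le H\,r^{5-s}$ whenever $B(z,7r)\subset D$.*

*Proof.* Let $q=3/s$. If $g$ is supported in $B(y,2\delta)\subset D$, then by (1) the Gaussian variable $(h,g)$ has variance at most $C\delta^4\log(\ell/\delta)\|g\|_\infty^2$. Lemma 2 gives
$$\mathbb E\big(\delta^{-5}[h]_{B(y,\delta)}\big)^q\le C_q\big(\log(\ell/\delta)\big)^{q/2}.$$
Therefore
$$I=\iint_{\{(y,\delta):\,B(y,2\delta)\subset D\}}\big(\delta^{-5}[h]_{B(y,\delta)}\big)^q\,dy\,d\delta$$
has finite mean and is almost surely finite.

Suppose $B(z,7r)\subset D$. The pairs $(y,\delta)$ with $|y-z|<r$ and $2r<\delta<3r$ lie in the region of integration and have total volume $\pi r^3$. Each satisfies $B(y,\delta)\supset B(z,r)$. Thus
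$$\pi r^3\big((3r)^{-5}[h]_{B(z,r)}\big)^q\le I,$$
and $H=3^5I^{1/q}$ works. ∎

Now fix $p\in(1,2]$ with $p\gamma^2<4$, which is possible because $\gamma<2$. Set
$$c=(p-1)\Big(\frac2p-\frac{\gamma^2}2\Big)\in(0,1].$$

**Lemma 4 (rate).** *There is $C=C(D,f,\gamma)$ such that, for $0<r\le1$ and $\eta\in C_c(D_{2r})$,*
$$\mathbb E\,|\mu_r(\eta)-\mu(\eta)|\le C\,r^c\,\|\eta\|_\infty .$$

*Proof.* Assume $\|\eta\|_\infty\le1$, and let $\delta$ be the power of $2$ with $r\le\delta<2r$. We compare $\sigma_\delta$ with $\mu_r$ and with $\sigma_{\delta/2}$ by the same computation. For $z\in D_\delta$, put respectively
$$X(z)=h*f_r(z)-h_\delta(z)\qquad\text{or}\qquad X(z)=h_{\delta/2}(z)-h_\delta(z).$$
Since $f$ is radial, $h*f_r(z)=\int h_{r|x|}(z)f(x)\,dx$. So (2) gives two facts.

- The variance of $X(z)$ is $v=\log(\delta/(br))$ or $v=\log2$, respectively. In both cases $v\le\log(2/b)$.
- $X(z)$ is uncorrelated with $h_\delta(z)$. It is also uncorrelated with $h_\delta(z')$ and $X(z')$ when $|z-z'|\ge2\delta$.

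Let $W=\delta^{\gamma^2/2}e^{\gamma h_\delta}$ be the density of $\sigma_\delta$, and let $Y=e^{\gamma X-\gamma^2v/2}$. Then $WY$ is the density of $\mu_r$ or of $\sigma_{\delta/2}$, respectively. We have
$$\mathbb EY(z)=1,\qquad \operatorname{Var}Y(z)\le C,\qquad \mathbb EW(z)^p\le C\delta^{-p(p-1)\gamma^2/2}.$$

Let $\Lambda$ be the intersection of $D_\delta$ with a translate $y+2\delta\mathbb Z^2$. It has at most $C\delta^{-2}$ points. By Gaussianity, the variables $(Y(z))_{z\in\Lambda}$ are independent of one another and of $(W(z))_{z\in\Lambda}$. Apply Cauchy–Schwarz conditionally on the latter, then $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$, then Jensen's inequality:
$$\mathbb E\Big|\sum_{\Lambda}\eta\,W(Y-1)\Big|
\le C\,\mathbb E\Big(\sum_\Lambda W^2\Big)^{1/2}
\le C\Big(\sum_\Lambda\mathbb EW^p\Big)^{1/p}
\le C\delta^{c-2}.$$
Integrating over $y\in[0,2\delta)^2$ turns the sum into $\int\eta W(Y-1)\,dz$. Hence
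$$\mathbb E|\mu_r(\eta)-\sigma_\delta(\eta)|\le C\delta^c,\qquad \mathbb E|\sigma_{\delta/2}(\eta)-\sigma_\delta(\eta)|\le C\delta^c .$$
The second bound holds equally with $\delta/2,\delta/4,\dots$ in place of $\delta$. Summing these bounds and using Fatou's lemma gives $\mathbb E|\sigma_\delta(\eta)-\mu(\eta)|\le C\delta^c$. Together with the first bound, this proves the lemma. ∎

### The almost sure event

Put $a=c/10$. Call a disc $B$ *admissible* if it has rational centre and radius and $\overline{2B}\subset D$. For each such disc, fix $r_B\in(0,1]$ with $2B\subset D_{2r_B}$. Lemma 4 and Lemma 2 with $q=1$ give
$$\mathbb E[\mu_r-\mu]_B\le Cr^{10a}\qquad(r\le r_B).$$
By Lemma 3 and Tonelli's theorem, the following therefore hold almost surely:
$$H:=\sup\big\{r^{a-5}[h]_{B(z,r)}:\ B(z,7r)\subset D\big\}<\infty,\tag{A}$$
$$J_B:=\int_0^{r_B}[\mu_r-\mu]_B\,\frac{dr}{r^{1+9a}}<\infty\quad\text{for every admissible }B.\tag{B}$$

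## 3. Proof of Theorem 1

Fix a realization for which (A) and (B) hold. The rest of the proof is deterministic.

Let $\phi:U\to D$ be any injective holomorphic map. Put $\psi=\phi^{-1}$ and $\lambda=1/|\psi'|$. Let $\nu_\epsilon$ be the image of $\mu^{\tilde h}_\epsilon$ under $\phi$. We will show that
$$\nu_\epsilon(\eta)=\mu(\eta)+O(\epsilon^a)\qquad\text{for every }\eta\in C_c^\infty(\phi(U)).\tag{3}$$
Since the measures are positive, convergence for all $\eta\in C_c(\phi(U))$ follows by approximation. So (3) implies the theorem.

By linearity and a partition of unity, we may assume that $\eta\ge0$ and $\eta\in C_c^\infty(B)$, where $B$ is admissible and $\overline{2B}\subset\phi(U)$. Choose $L\ge2$ with $2/L\le\lambda\le L/2$ on $2B$, and set
$$\theta=\epsilon^{2a}\ge\epsilon .$$
Throughout, $\epsilon$ is small. The constants and the threshold for smallness may depend on $\phi$, $B$ and $\eta$, but not on $z\in B$ or on the realization of $h$.

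**Step 1: change variables.** The function $\log|\phi'|$ is harmonic, so convolution with $f_\epsilon$ does not change it. Substitute $w=\psi(z)$, so that $|\phi'(w)|=\lambda(z)$ and $dw=\lambda(z)^{-2}dz$. Since $\gamma Q-2=\gamma^2/2$, the density of $\nu_\epsilon$ on $\phi(U_\epsilon)$ is
$$n_\epsilon(z)=\big(b\epsilon\lambda(z)\big)^{\gamma^2/2}e^{\gamma(h,k_{z,\epsilon})},\qquad
k_{z,\epsilon}(u)=|\psi'(u)|^2f_\epsilon\big(\psi(u)-\psi(z)\big).\tag{4}$$
The density of $\mu_r$ on $D_r$ is
$$m_r(z)=(br)^{\gamma^2/2}e^{\gamma(h,f_r(\cdot-z))}.$$

**Step 2: compare the densities pointwise.** We claim that
$$\Big|\log\frac{n_\epsilon(z)}{m_{\epsilon t}(z)}\Big|\le\tau:=C(1+H)\,\epsilon^a\qquad\text{whenever }z\in B\text{ and }|t-\lambda(z)|\le\theta.\tag{5}$$

For small $\epsilon$, every such $t$ lies in $[1/L,L]$. Also, the closed disc of radius $\epsilon$ about $\psi(z)$ lies in $\psi(2B)$, where $|\phi'|\le L/2$. Consequently
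$$g=k_{z,\epsilon}-f_{\epsilon t}(\cdot-z)$$
is supported in $B(z,L\epsilon)$.

By Taylor's formula,
$$\Psi(x):=\frac{\psi(z+\epsilon x)-\psi(z)}{\epsilon}=\psi'(z)\,x+O(\epsilon)\qquad\text{in }C^4(\{|x|\le L\}).$$
Since $f$ is smooth and radial, it follows that, in $C^3(\{|x|\le L\})$,
$$\epsilon^2k_{z,\epsilon}(z+\epsilon x)=|\Psi'(x)|^2f(\Psi(x))=f_{\lambda(z)}(x)+O(\epsilon)=f_t(x)+O(\theta).$$
As $f_t(x)=\epsilon^2f_{\epsilon t}(\epsilon x)$, this gives $\|\nabla^3g\|_\infty\le C\theta\epsilon^{-5}$. By (A),
$$|(h,g)|\le C\theta\epsilon^{-5}\cdot H(L\epsilon)^{5-a}\le CH\epsilon^a .$$
Finally, $|\log(\lambda(z)/t)|\le C\theta$. This proves (5).

**Step 3: slice along the level sets of $\lambda$.** Fix $\kappa\in C_c^\infty((-1,1))$ with $\kappa\ge0$ and $\int\kappa=1$. Put
$$\eta_t(z)=\eta(z)\,\frac1\theta\,\kappa\Big(\frac{t-\lambda(z)}\theta\Big).$$
These are nonnegative functions in $C_c^\infty(B)$, and
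$$\int_{1/L}^L\eta_t\,dt=\eta,\qquad \|\nabla^3\eta_t\|_\infty\le C\theta^{-4}.$$
The comparison (5) holds wherever $\eta_t(z)\neq0$. Integrating it against $\eta_t(z)\,dz\,dt$ gives
$$e^{-\tau}S_\epsilon\le\nu_\epsilon(\eta)\le e^{\tau}S_\epsilon,\qquad\text{where }S_\epsilon=\int_{1/L}^L\mu_{\epsilon t}(\eta_t)\,dt.\tag{6}$$
On the other hand, $\mu(\eta)=\int_{1/L}^L\mu(\eta_t)\,dt$. Substituting $r=\epsilon t$ and using (B),
$$|S_\epsilon-\mu(\eta)|\le C\theta^{-4}\int_{1/L}^L[\mu_{\epsilon t}-\mu]_B\,dt\le C\theta^{-4}\epsilon^{9a}J_B=CJ_B\,\epsilon^a.\tag{7}$$
Together, (6) and (7) give (3). ∎

**Other boundary conditions.** If $u$ is continuous on $D$, then $(u\circ\phi)*f_\epsilon\to u\circ\phi$ locally uniformly. So, on the same event, the convergence and the transformation rule hold for every field $h+u$, with $e^{\gamma u}\mu$ in place of $\mu$. This includes the GFF with nonzero boundary data.

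## 4. Complement: no mass escapes to the boundary

This section uses the Schwarz–Pick lemma, Koebe's distortion and one-quarter theorems, and the conformal invariance of the GFF. It also uses Fernique's theorem [F] in the following form: if $(X_i)$ is a countable centred jointly Gaussian family with $\sup_i|X_i|<\infty$ almost surely, then $\mathbb E\exp(t\sup_i|X_i|)<\infty$ for every $t$.

**Proposition 5.** *Almost surely, for every conformal map $\phi$ onto $D$ and every bounded continuous function $\eta$ on $D$, we have $\nu_\epsilon(\eta)\to\mu(\eta)$ as $\epsilon\to0$.*

*Proof.* By Fatou's lemma, $\mathbb E\mu(D)\le\int_DR^{\gamma^2/2}<\infty$. Given Theorem 1, it suffices to show that almost surely the measures $\nu_\epsilon$ are tight in $D$, uniformly in $\phi$ and $\epsilon$. If $\gamma=0$, they are dominated by Lebesgue measure. So assume $\gamma>0$, and put $\beta=2/(\gamma Q)<1$.

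*A bound in the disc.* Let $D=\mathbb D$, $K=B(0,1/4)$ and $B=B(0,1/3)$. We claim that, for a deterministic constant $C$,
$$\nu_\epsilon(K)\le M(h):=Ce^{CH}\big(1+\mu(B)+J_B\big)\tag{8}$$
for every $\phi$ onto $\mathbb D$ and every $\epsilon>0$.

By (4), replacing $(\psi,\epsilon)$ with $(\alpha\psi+\alpha',|\alpha|\epsilon)$, where $\alpha\ne0$, does not change $\nu_\epsilon$. So assume $\psi(0)=0$ and $\psi'(0)=1$. Koebe's theorems and Cauchy's estimates then bound $1/|\psi'|$ and each derivative of $\psi$ on compact sets, uniformly in $\psi$. They also bound $\operatorname{dist}(\psi(B),\partial\psi(2B))$ uniformly from below.

Fix $\eta\in C_c^\infty(B)$ with $\mathbf 1_K\le\eta\le1$. The constants in Section 3, and the threshold $\epsilon_0$ below which it applies, are now independent of $\psi$. So (6) and (7) give (8) for $\epsilon\le\epsilon_0$.

Let $\epsilon>\epsilon_0$ and $z\in K\cap\phi(U_\epsilon)$. The map $x\mapsto\phi(\psi(z)+\epsilon x)$ sends $\mathbb D$ into itself and $0$ to $z$. By Schwarz–Pick, $\epsilon\lambda(z)\le1$, and $k_{z,\epsilon}$ is supported in a compact subset of $\mathbb D$ that depends only on $f$. Its derivatives of order at most three are uniformly bounded, because $\epsilon>\epsilon_0$. A fixed finite partition of unity and (A) give $|(h,k_{z,\epsilon})|\le CH$. Now (4) gives (8) in this case too.

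By Fernique's theorem, $H$ has all exponential moments. Since $\mu(B)+J_B$ is integrable and $\beta<1$, Hölder's inequality gives $\mathbb EM^\beta<\infty$.

*A general domain.* Write $d(z)=\operatorname{dist}(z,\partial D)$, and apply the Vitali $5r$-covering lemma to the discs $B(z,d(z)/20)$. Since $D$ has finite area, this gives a cover of $D$ by discs $B_j=B(z_j,d_j/4)$ with $d_j=d(z_j)$ and $\sum_jd_j^2<\infty$.

Let $T_j$ map $\mathbb D$ conformally onto $D$ with $T_j(0)=z_j$. Schwarz's lemma gives $B_j\subset T_j(K)$, and Koebe's theorems give $|T_j'|\le Cd_j$ on $K$. Each $h\circ T_j$ is a GFF on $\mathbb D$. Apply (8) to this field and to the map $T_j^{-1}\circ\phi$. By the chain rule, almost surely, for all $j$, $\phi$ and $\epsilon$,
$$\nu_\epsilon(B_j)\le Z_j:=C\,d_j^{\gamma Q}\,M(h\circ T_j).$$
We have $\mathbb E\sum_jZ_j^\beta\le C\sum_jd_j^2<\infty$, so $\sum_jZ_j<\infty$ almost surely. The mass of $\nu_\epsilon$ outside the compact set $\bigcup_{j\le N}\overline{B_j}$ is at most $\sum_{j>N}Z_j$. This tends to $0$ as $N\to\infty$, uniformly in $\phi$ and $\epsilon$. ∎
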